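\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
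\newcommand{\op}{\operatorname{op}}
\newcommand{\Tel}{\operatorname{Tel}}
\newcommand{\Sp}{\operatorname{Sp}}

\title[Smith inequalities for Fourier-Mukai functors and DG algebras]
{Smith inequalities for Fourier-Mukai functors and DG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lefschetz theorem for a Fourier-Mukai functor computes the Euler
characteristic of the Hochschild homology of its kernel. For an
autoequivalence of prime power order of a smooth complex projective
variety we compute the dimensions of the even and the odd part
separately, in terms of $p$-adic topological $K$-theory. In particular
we prove the Smith inequality: the total dimension is at most the total
mod $p$ Betti number of the variety. We prove a similar theorem for all
smooth and proper complex DG algebras, and we bound the Hochschild
cohomology of fractional Calabi-Yau categories.
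\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical theorems describe the fixed set $Z^f$ of a periodic
simplicial map $f$ of a finite complex $Z.$ The Lefschetz theorem
computes its Euler characteristic. Smith theory controls its size: if
the order of $f$ is a power of a prime $p,$ then
$$\sum_i\dim H^i(Z^f,\bbQ)\leq\sum_j\dim H^j(Z,\bbF_p)$$
(see \cite{Fl}). The first theorem has a version for derived categories.
In this paper we prove such a version of the second one.

The first part of the paper is geometric. Let $X$ be a smooth complex
projective variety and let $\Phi_E:D^b(X)\to D^b(X)$ be the
Fourier-Mukai functor with kernel $E\in D^b(X\times X).$ The role of
the cohomology of the fixed set is played by the Hochschild homology
$$HH_i(E)=H^{-i}(X,{\mathbf L}\Delta^*E),$$
where $\Delta$ is the diagonal embedding. Lunts \cite{Lu} proved that
\begin{equation}\label{LFP}
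\sum_i(-1)^i\dim HH_i(E)=\sum_j(-1)^j\Tr HH_j(\Phi_E),
\end{equation}
and that the same formula holds for perfect bimodules over smooth and
proper DG algebras; see also \cite{Po}, \cite{CT}. This gives no upper
bound for $HH_\bullet(E),$ because even and odd classes cancel.

Denote by $K_\bullet(X;\bbF_p)=K_0(X;\bbF_p)\oplus K_1(X;\bbF_p)$ the
topological $K$-theory of $X$ with coefficients in $\bbF_p$ (we write
$K_i$ for $K^{-i}$). The functor $\Phi_E$ acts on this space. Our first
result is the Smith inequality (see Theorem \ref{smith-in-text}).

\begin{theo}\label{smith}
Assume that $\Phi_E^q\simeq\id,$ where $q$ is a power of a prime $p.$
Then
$$\sum_i\dim HH_i(E)\ \leq\ \dim K_\bullet(X;\bbF_p)^{\Phi_E}
\ \leq\ \sum_j\dim H^j(X,\bbF_p).$$
\end{theo}

When $E$ is the graph of an automorphism, the outer inequality is the
classical one. When $\Phi_E$ is the tensor product with a torsion line
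bundle, it is the known mod $p$ bound for the cohomology of a rank one
local system \cite{PS}. In general $\Phi_E$ comes with no fixed set and
no covering space. Examples are the shifted Fourier transform of a
principally polarized abelian variety of even dimension, and the
non-standard symmetries of derived categories of K3 surfaces.

The inequality comes from an exact formula. Let a cyclic group $G$ of
order $q=p^a>1$ act on $D^b(X),$ with a generator acting by $\Phi_E.$
(Every autoequivalence of $p$-power order arises in this way, by Lemma
\ref{coherent}.) Then $G$ acts on the $p$-adic topological $K$-theory
spectrum of $X,$ and we can form the Borel equivariant groups
$K_i^G(X;\bbZ_p).$ They are modules over the $p$-adic representation
ring $\bbZ_p[x]/(x^q-1).$ We map this ring to $\bbQ_p(\zeta)$ by sending
$x$ to a primitive $q$-th root of unity $\zeta.$ The following is the
localization theorem (see Theorem \ref{localization-in-text}). Here
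$\ell$ is the length of a finite $\bbZ_p$-module and $\hat H$ is Tate
cohomology.

\begin{theo}\label{localization}
For $i=0,1$ we have
$$\sum_{j\equiv i\ (2)}\dim HH_j(E)=
\dim_{\bbQ_p(\zeta)}K_i^G(X;\bbZ_p)\otimes_{\bbZ_p[x]}\bbQ_p(\zeta).$$
This number is at most
$\ell\,\hat H^0(G,K_i(X;\bbZ_p))+\ell\,\hat H^1(G,K_{i+1}(X;\bbZ_p)).$
\end{theo}

So one can often see from the action on $K$-theory that there is no
cancellation in (\ref{LFP}). For instance this holds if
$K_1(X;\bbZ_p)=0$ and $\Phi_E$ permutes a basis of $K_0(X;\bbZ_p)$
(Corollary \ref{no-cancellation}). Both theorems hold for all admissible
subcategories of $D^b(X).$

In the second part we consider a smooth and proper DG algebra $A$ over
$\bbC.$ No relation to algebraic varieties is assumed in the next
statement (= Theorem \ref{dg-in-text}).

\begin{theo}\label{dg}
There is a finite set of primes $\Sigma,$ depending only on $A,$ with
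the following property. Let $q$ be a power of a prime $p\notin\Sigma$
and let $M$ be a perfect $A$-bimodule whose $q$-th derived tensor power
over $A$ is quasi-isomorphic to $A.$ Then
$$\sum_i\dim HH_i(M)\leq\sum_j\dim HH_j(A).$$
\end{theo}

Finally we apply Smith theory to the Serre functor. This gives an
inequality between Hochschild cohomology and $K$-theory
(= Theorem \ref{cy-in-text}).

\begin{theo}\label{cy}
Assume that $\Perf A$ is an admissible subcategory of the derived
category of a smooth projective variety, and that its Serre functor
satisfies $S^q\simeq[m],$ where $q$ is a power of a prime $p.$ Then
$$\sum_i\dim HH^i(A)\leq\dim K_\bullet(\Perf A;\bbF_p).$$
\end{theo}

In particular such a category is never a phantom. For a finite
dimensional algebra of finite global dimension the first assumption is
automatic, and the right hand side is the number of simple modules.

Let us say what was known and what we use. For actions of cyclic
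$p$-groups on finite complexes, the Smith inequality with $K$-theory on
the right is part of the chromatic fixed point theory of Kuhn and Lloyd
\cite{KL}. Lipshitz and Treumann \cite{LT} proved a Smith type
inequality for Hochschild homology in characteristic $2,$ under a
formality hypothesis. Beckmann and Oberdieck \cite{BO} related
symplectic actions on K3 and abelian surfaces to fixed loci in moduli
spaces. The topological $K$-theory of equivariant categories was used by
Bayer and Perry \cite{BP}, \cite{Pe}. To compare it with Hochschild
homology one usually assumes that the equivariant category embeds in the
derived category of a variety. This is a delicate condition even for
actions on $D^b(X)$ \cite[Remark 3.4]{Pe}. Without it the comparison is
a case of the lattice conjecture \cite{Bl}, which is open.

We avoid this assumption by combining two deep results. One is the
descent theorem of Clausen, Mathew, Naumann and Noel \cite{CMNN}. The
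other is the Hodge-Tate decomposition in the recent preprint \cite{Ma}
of Matsumoto, which concerns the refined topological cyclic homology of
Efimov and Scholze. We show that the descent theorem passes from
$K$-theory to every $K(1)$-local invariant of smooth and proper
categories. This identifies the $p$-adic realization of the equivariant
category with Borel equivariant $K$-theory. The inequalities then follow
from Gysin sequences, in the spirit of Borel's approach to Smith theory.

We do not prove the lattice conjecture. We obtain only the equality of
ranks that it predicts, at the prime $p,$ for quotients of geometric
categories by $p$-groups (Theorem \ref{rank}). We make no claim for
orders divisible by two different primes, or in positive characteristic.

\part{Smith theory for Fourier-Mukai functors}

\section{Group actions on smooth and proper categories}

By a {\it category} we mean a small idempotent complete stable
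$\bbC$-linear $\infty$-category, or equivalently a DG category over
$\bbC$ up to Morita equivalence. Functors and isomorphisms of functors
are taken in this enhanced sense. We call a category {\it saturated} if
it is equivalent to $\Perf A$ for a smooth and proper DG algebra $A.$ We
call it {\it geometric} if it is an admissible subcategory of $D^b(X)$
for a smooth projective $X.$ Geometric categories are saturated, and they
are closed under tensor products.

Endofunctors of $\Perf A$ correspond to perfect bimodules, and
endofunctors of $D^b(X)$ correspond to kernels \cite{To1}. The kernel of
an autoequivalence of $D^b(X)$ is determined by the underlying
triangulated functor. So the hypothesis of Theorem \ref{smith} has the
same meaning in the enhanced and in the triangulated sense.

We denote by $HH_\bullet(\cA,\Phi)$ the Hochschild homology of $\cA$ with
coefficients in the bimodule of $\Phi.$ Thus
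$HH_\bullet(D^b(X),\Phi_E)=HH_\bullet(E).$ For saturated $\cA$ and
$i\in\bbZ/2$ put
$$hh_i(\cA,\Phi)=\sum_{j\equiv i\ (2)}\dim HH_j(\cA,\Phi),\qquad
hh_i(\cA)=hh_i(\cA,\id).$$

An {\it action} of a finite group $G$ on $\cA$ is a map of pointed spaces
$BG\to B\Aut(\cA).$ An autoequivalence of order $q$ need not generate an
action of $\bbZ/q.$ This is repaired by the following lemma (compare
\cite[Section 3]{CY}).

\begin{lemma}\label{coherent}
Let $\Phi$ be an autoequivalence of a saturated category $\cA$ with
$\Phi^q\simeq\id.$ Then $\bbZ/q^2$ acts on $\cA$ so that a generator acts
by $\Phi.$
\end{lemma}

\begin{proof}
By \cite{To1} the group $\Pi=\pi_1\Aut(\cA)$ is the group of units of
$HH^0(\cA),$ and $\pi_i\Aut(\cA)=HH^{1-i}(\cA)$ for $i\geq2.$ We have a
homomorphism $\bbZ/q^2\to\bbZ/q\to\pi_0\Aut(\cA),$ and we must lift it
through the finite Postnikov tower of $B\Aut(\cA).$

The first obstruction is the inflation of a class in $H^3(\bbZ/q,\Pi).$
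By periodicity this class has the form $u\cup b,$ where $u$ generates
$H^2(\bbZ/q,\bbZ)$ and $b\in H^1(\bbZ/q,\Pi).$ The inflation of $u$ to
$\bbZ/q^2$ is divisible by $q,$ and $qb=0.$ So the first obstruction
vanishes. The others lie in the higher cohomology of a finite group with
coefficients in $\bbQ$-vector spaces, which is zero.
\end{proof}

Given an action of $G$ on $\cA,$ denote by $\cA_G$ the colimit of the
corresponding diagram of categories over $BG.$ In characteristic zero it
is equivalent to the category of equivariant objects. A character
$\chi:G\to\bbC^*$ is the same as a map $BG\to\Pic(\bbC)$ to the groupoid
of lines. Tensoring with it is an automorphism of the diagram, so it
induces an autoequivalence of $\cA_G.$

\medskip

\noindent{\it Notation.} If $G$ is cyclic of order $q$ with a chosen
generator $g,$ we let $\chi$ be the character with
$\chi(g)=e^{2\pi i/q}.$ We denote by $x:\cA_G\to\cA_G$ the corresponding
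autoequivalence. We have $x^q\simeq\id.$

\medskip

The next lemma is well known; see \cite{GJ}, \cite{No}.

\begin{lemma}\label{sectors}
Let a finite group $G$ act on a saturated category $\cA.$

(a) The category $\cA_G$ is saturated.

(b) Let $G$ be cyclic of order $q$ with generator $g.$ Then
$HH_\bullet(\cA,g)$ is isomorphic, as a graded space, to the eigenspace
of $x$ on $HH_\bullet(\cA_G)$ for one of the primitive $q$-th roots of
unity.
\end{lemma}

\begin{proof}
Represent the action by a strict action on a pretriangulated idempotent
complete DG category. Let $B$ be the endomorphism DG algebra of the
direct sum of the translates of a generator. Then $B$ is smooth and
proper, $G$ acts on it strictly, and $\cA_G=\Perf B',$ where
$B'=\bigoplus_{h\in G}Bh$ is the crossed product.

(a) Clearly $B'$ is proper. The $B'$-bimodule $B'\otimes_BB'$ is induced
from the diagonal bimodule of $B,$ so it is perfect. The multiplication
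$B'\otimes_BB'\to B'$ is split by the central element
$|G|^{-1}\sum_hh\otimes h^{-1}.$ So $B'$ is smooth.

(b) The Hochschild complex of $B'$ is a direct sum of subcomplexes $C_h,$
$h\in G,$ where $C_h$ is spanned by the tensors whose $G$-degrees have
product $h.$ Up to replacing $\chi$ by its inverse, $x$ is induced by the
automorphism $bh\mapsto\chi(h)bh$ of $B'.$ So the $C_h$ are its
eigenspaces. The homology of $C_h$ is the space of $G$-coinvariants of
$HH_\bullet(B,Bh),$ and $h$ acts trivially on $HH_\bullet(B,Bh)$
\cite{GJ}. If $h$ generates $G,$ the homology of $C_h$ is therefore
$HH_\bullet(B,Bh).$ The bimodule of the functor $g$ is $Bh$ with
$h=g^{\pm1}.$
\end{proof}

\section{$p$-adic $K$-theory and motives}\label{section-K}

Fix a prime $p.$ We denote by $L$ the $K(1)$-localization of spectra at
$p,$ and by $KU_p$ the $p$-completed complex $K$-theory spectrum. Let
$\Tel$ be the mapping telescope of a $v_1$ self-map of the mod $p$ Moore
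spectrum. A spectrum $Z$ satisfies $LZ=0$ if and only if
$\Tel\otimes Z=0.$

For a category $\cA$ let $K(\cA)$ be its nonconnective algebraic
$K$-theory, and put $\cK(\cA)=LK(\cA).$ We use the following facts.

\medskip

\noindent{\bf Properties of $\cK.$}

\medskip

\noindent{K1.} $\cK(\bbC)\simeq KU_p$ \cite{Su}. Under this equivalence a
complex representation of a finite group $G$ goes to the class of the
associated bundle on $BG.$ Every $\cK(\cA)$ is a $KU_p$-module. It is the
$p$-completion of Blanc's topological $K$-theory of $\cA$ \cite{Bl},
\cite{AH}.

\smallskip

\noindent{K2.} For a smooth projective $X$ the spectrum $\cK(D^b(X))$ is
the $p$-completed topological $K$-theory of the manifold $X(\bbC),$
compatibly with external products \cite{Th}.

\smallskip

\noindent{K3.} If a finite $p$-group $G$ acts on a category $\cA,$ then
the assembly map $L(K(\cA)_{hG})\to\cK(\cA_G)$ is an equivalence. This is
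the descent theorem of \cite{CMNN} for $\bbQ$-linear categories; see also
\cite{BCSY}.

\medskip

A $KU_p$-module $V$ is $2$-periodic, and we write
$\pi_\bullet V=\pi_0V\oplus\pi_1V.$ Multiplication by $p$ is zero on the
$KU_p$-module $KU_p/p,$ so $\pi_\bullet(V/p)$ is an $\bbF_p$-vector space.
If a finite group $G$ acts on $V$ we put
$$V_G=L(V_{hG}).$$
If $G$ is cyclic, multiplication by $\chi\in KU_p^0(BG)$ is an
automorphism of $V_G.$ We denote it again by $x.$

\begin{defi}
Put $K_i(\cA;\bbZ_p)=\pi_i\cK(\cA)$ and
$K_\bullet(\cA;\bbF_p)=\pi_\bullet(\cK(\cA)/p).$ If $G$ acts on $\cA,$ put
$K^G_i(\cA;\bbZ_p)=\pi_i(\cK(\cA)_G).$
\end{defi}

We need analogues of K2 and K3 for an invariant other than $K$-theory.
They follow formally with the help of noncommutative motives.

Let $U$ be the universal finitary localizing invariant of $\bbC$-linear
categories. It is symmetric monoidal, and for saturated $\cB$ there is a
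natural equivalence of spectra
\begin{equation}\label{corep}
\Hom(U(\cB),U(\cA))\simeq K(\cB^{\op}\otimes\cA)
\end{equation}
(\cite{BGT}, \cite[Theorem 5.25]{HSS}). Let $\cD^c$ be the thick
subcategory of motives generated by the $U(\cB)$ with $\cB$ saturated.
Its objects are dualizable, and its unit $\one$ has endomorphism ring
$K(\bbC).$ Put $\cD=\Ind(\cD^c).$

Let $H:\cD^c\to\Sp$ be an exact functor to spectra. It extends uniquely
to a colimit preserving functor on $\cD,$ also denoted by $H.$ Since $\cD$
is linear over $K(\bbC),$ this functor lifts canonically to a
$K(\bbC)$-linear functor with values in $K(\bbC)$-modules. So $LH$ takes
values in $KU_p$-modules. We write $H(\cA)$ for $H(U(\cA)).$

\begin{prop}\label{descent}
Let $H:\cD^c\to\Sp$ be exact and let a finite $p$-group $G$ act on a
saturated category $\cA.$ Then the assembly map
$$(LH(\cA))_G\to LH(\cA_G)$$
is an equivalence. If $G$ is cyclic, it commutes with $x.$
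\end{prop}

\begin{proof}
Let $Q\in\cD$ be the cofiber of $U(\cA)_{hG}\to U(\cA_G),$ where the
homotopy orbits are formed in $\cD.$ Let $\cB$ be saturated. The functor
$\Hom(U(\cB),-)$ preserves colimits in $\cD,$ and
$\cB^{\op}\otimes\cA_G=(\cB^{\op}\otimes\cA)_G.$ So by (\ref{corep}) the
spectrum $\Hom(U(\cB),Q)$ is the cofiber of
$$K(\cB^{\op}\otimes\cA)_{hG}\to K((\cB^{\op}\otimes\cA)_G).$$
Property K3 for the category $\cB^{\op}\otimes\cA$ now gives
$$\Hom(U(\cB),\Tel\otimes Q)=\Tel\otimes\Hom(U(\cB),Q)=0.$$
The objects $U(\cB)$ generate $\cD,$ hence $\Tel\otimes Q=0.$ Therefore
$\Tel\otimes H(Q)=0,$ i.e. $LH(Q)=0.$ This is the first assertion.

The assembly map is natural with respect to automorphisms of the diagram
$\cA$ over $BG.$ Since $U$ is symmetric monoidal, it takes tensoring with
$\chi:BG\to\Pic(\bbC)$ to multiplication by the class of $\chi$ in
$K(\bbC)^0(BG).$ The second assertion follows from K1 and the linearity
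of $H.$
\end{proof}

\begin{prop}\label{geometric}
Let $H:\cD^c\to\Sp$ be exact. For geometric $\cA$ the $KU_p$-module
$\cK(\cA)$ is perfect, and there is an equivalence
$$\cK(\cA)\otimes_{KU_p}LH(\one)\stackrel{\sim}{\longrightarrow}LH(\cA)$$
which is functorial in $\cA.$
\end{prop}

\begin{proof}
For $N\in\cD^c$ let $Q(N)\in\cD$ be the cofiber of the evaluation map
$$\Hom(\one,N)\otimes_{K(\bbC)}\one\to N.$$
If $\cA\subset D^b(X)$ is admissible, then $U(\cA)$ is a retract of
$N=U(D^b(X)).$ So $\cK(\cA)$ is perfect by K2, and it suffices to show
that $Q'=\Tel\otimes Q(N)$ vanishes for this $N.$

By construction $\Hom(\one,Q')=0.$ By (\ref{corep}) the spectrum
$\Hom(N,Q(N))$ is the cofiber of the external product
$$K(X)\otimes_{K(\bbC)}K(X)\to K(X\times X).$$
This map becomes an equivalence after applying $L,$ by K2 and the
K\"unneth formula in topological $K$-theory. Hence $\Hom(N,Q')=0.$ But
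$Q'$ lies in the localizing subcategory of $\cD$ generated by $\one$ and
$N.$ So $\Hom(Q',Q')=0$ and $Q'=0.$
\end{proof}

\section{The $p$-adic realization}\label{section-T}

For a general saturated category $\cA$ it is not known how to compare
$\cK(\cA)$ with $HH_\bullet(\cA).$ We use instead an invariant for which
such a comparison is available.

Let $\bbC_p$ be the completed algebraic closure of $\bbQ_p$ and let $\cO$
be its ring of integers. By the rigidity theorem of Efimov \cite{Ef} and
a construction of Scholze, a localizing invariant of $\cO$-linear
categories has a refinement which is defined on localizing motives over
$\bbC_p.$ Following \cite{Ma} we consider the exact functor
$$T=L_{K(1)}TC^{\rm ref}(-;\bbZ_p)$$
from dualizable localizing motives over $\bbC_p$ to $K(1)$-local spectra.
Only the following statements from \cite{Ma} will be used. In T1 and T2,
$F\subset\bbC_p$ is a finite extension of $\bbQ_p$ and $\cA$ is a
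saturated $F$-linear category.

\medskip

\noindent{\bf Properties of $T.$}

\medskip

\noindent{T1.} The groups $\pi_iT(\cA_{\bbC_p})$ are finitely generated
$\bbZ_p$-modules (\cite{Ma}, Theorem 3.18 and Lemma 3.26; see Section 1.4
there).

\smallskip

\noindent{T2.} There is an isomorphism
$$\pi_iT(\cA_{\bbC_p})\otimes_{\bbZ_p}\bbC_p\simeq
\bigoplus_{j\in\bbZ}HH_{i+2j}(\cA/F)\otimes_F\bbC_p,$$
which is natural in $F$-linear functors (\cite{Ma}, Theorems 1.2 and 1.3;
we forget the Galois action).

\smallskip

\noindent{T3.} If a saturated $\bbC_p$-linear category has a smooth and
proper model $\cA_0$ over $\cO,$ then the value of $T$ on it is
$L\,TC(\cA_0;\bbZ_p)$ (\cite{Ma}, Proposition 2.14).

\medskip

A field isomorphism $\iota:\bbC\simeq\bbC_p$ turns $T$ into an exact
functor $\cD^c\to\Sp.$ Given finitely many saturated complex categories
and functors between them, we call $\iota$ {\it adapted} to them if they
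descend via $\iota$ to a finite extension of $\bbQ_p.$

Adapted isomorphisms exist. Indeed, by \cite{To2} the categories descend
to a finitely generated field $k\subset\bbC.$ After enlarging $k$ the
functors descend too, since they are given by perfect bimodules. The
field $k$ embeds in a finite extension of $\bbQ_p.$ This embedding extends
to an isomorphism $\bbC\simeq\bbC_p,$ because both fields are
algebraically closed of the same transcendence degree over $k.$

\begin{cor}\label{T=K}
For any $\iota$ there is an equivalence of $KU_p$-modules
$T(\cA)\simeq\cK(\cA),$ functorial in the geometric category $\cA.$
\end{cor}

\begin{proof}
By T3 we have $T(\one)=L\,TC(\cO;\bbZ_p).$ The homotopy groups of this
spectrum are $\bbZ_p$ in even degrees and zero in odd degrees \cite{He}.
So it is a free $KU_p$-module of rank one. Choose a generator and apply
Proposition \ref{geometric}.
\end{proof}

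Let $q=p^a>1$ and let $P$ be a finitely generated module over
$\bbZ_p[x]/(x^q-1).$ The $q$-th cyclotomic polynomial is irreducible over
$\bbQ_p.$ So all primitive $q$-th roots of unity $\zeta$ have the same
multiplicity as eigenvalues of $x$ on $P[1/p].$ This multiplicity is
$$d(P)=\dim_{\bbQ_p(\zeta)}P\otimes_{\bbZ_p[x]}\bbQ_p(\zeta).$$

\begin{prop}\label{key}
Let a cyclic group $G$ of order $q=p^a>1$ with generator $g$ act on a
saturated category $\cA.$ Let $\iota$ be adapted to $\cA,$ $\cA_G$ and
$x,$ and put $V=T(\cA).$ Then $\pi_\bullet V$ and $\pi_\bullet V_G$ are
finitely generated over $\bbZ_p,$ and
$$hh_i(\cA,g)=d(\pi_iV_G).$$
\end{prop}

\begin{proof}
By Proposition \ref{descent} there is an equivalence $V_G\simeq T(\cA_G)$
which commutes with $x.$ So finite generation follows from T1. By T2 every
primitive $q$-th root of unity has multiplicity $d(\pi_iV_G)$ as an
eigenvalue of $x$ on $\bigoplus_jHH_{i+2j}(\cA_G).$ It remains to apply
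Lemma \ref{sectors}(b).
\end{proof}

\section{Estimates for equivariant $KU_p$-modules}

In this section $G$ is a cyclic group of order $q=p^a>1$ with generator
$g,$ and $V$ is a $K(1)$-local $KU_p$-module with an action of $G.$ We
assume that $\pi_\bullet V$ and $\pi_\bullet V_G$ are finitely generated
over $\bbZ_p.$ Put
$$P_i=\pi_iV_G,\qquad d_i=d(P_i).$$

Let $S(n\chi)$ be the unit sphere in the representation $\chi^{\oplus n}$
and let $S^{n\chi}$ be the one point compactification of this
representation. Tensor the cofiber sequence
$S(n\chi)_+\to S^0\to S^{n\chi}$ with $V$ and apply $(-)_G.$ Under the
Thom isomorphism the second map becomes multiplication by the
$K$-theoretic Euler class, which is $(1-\chi)^n$ up to a unit. We obtain
the Gysin sequence
\begin{equation}\label{gysin}
Y_n\longrightarrow V_G\stackrel{(1-x)^n}{\longrightarrow}V_G.
\end{equation}
Here $Y_n=(S(n\chi)_+\otimes V)_{hG}$ is the homology of the lens space
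$\Lambda_n=S(n\chi)/G$ with coefficients in the local system $V.$ It is
already $K(1)$-local, because $\Lambda_n$ is a finite complex. Thus we
have exact sequences
\begin{equation}\label{short}
0\to P_i/(1-x)^nP_i\to\pi_{i-1}Y_n\to\ker\big((1-x)^n|P_{i-1}\big)\to0.
\end{equation}

\begin{lemma}\label{mod-p}
We have $d_0+d_1\leq\dim_{\bbF_p}\pi_\bullet(V/p)^g.$
\end{lemma}

\begin{proof}
We compute the dimension of $\pi_\bullet(Y_1/p)$ in two ways. The space
$\Lambda_1$ is a circle, so $Y_1$ is the cofiber of $1-g:V\to V.$ Hence
\begin{equation}\label{first-count}
\dim\pi_\bullet(Y_1/p)=2\dim\pi_\bullet(V/p)^g.
\end{equation}

Write $P_i/(1-x)P_i$ as the sum of $\bbZ_p^{r_i}$ and of $s_i$ nonzero
finite cyclic groups. The ring $\bbZ_p[\zeta]$ is a discrete valuation
ring and a quotient of $\bbZ_p[x],$ so $P_i$ surjects onto
$\bbZ_p[\zeta]^{d_i}.$ Since $\bbZ_p[\zeta]/(1-\zeta)=\bbF_p,$ we get
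$$r_i+s_i\geq d_i.$$
The kernel of $1-x$ on $P_i$ also has rank $r_i.$ So by (\ref{short}) the
group $\pi_{i-1}Y_1$ has rank $r_0+r_1,$ and the kernel
$(\pi_{i-1}Y_1)[p]$ of multiplication by $p$ has dimension at least
$s_i.$ Therefore
\begin{align*}
\dim\pi_\bullet(Y_1/p)
&=\sum_{i=0,1}\big(\rk\pi_iY_1+2\dim(\pi_iY_1)[p]\big)\\
&\geq2(r_0+r_1)+2(s_0+s_1)\geq2(d_0+d_1).
\end{align*}
Together with (\ref{first-count}) this gives the lemma.
\end{proof}

\begin{lemma}\label{tate}
We have
$d_i\leq\ell\,\hat H^0(G,\pi_iV)+\ell\,\hat H^1(G,\pi_{i+1}V).$
\end{lemma}

\begin{proof}
For a finitely generated $\bbZ_p$-module $W$ let $t(W)$ be the length of
its torsion submodule. We estimate $t(\pi_{i-1}Y_n)$ from both sides and
let $n$ go to infinity.

\medskip

\noindent{Step 1.} Put $P=P_i$ and $P'=p^e(1-x)P,$ where $e$ is so large
that $P'$ is torsion free. The eigenvalues of $x$ on $P'$ are its
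eigenvalues on $P[1/p]$ which are different from $1,$ with the same
multiplicities. For $b\geq1$ the $p^b$-th cyclotomic polynomial takes the
value $p$ at $1.$ So the determinant of $1-x$ on $P'$ is nonzero and
divisible by $p^{d_i}.$ Hence $P'/(1-x)^nP'$ is finite of length at least
$nd_i.$

By the snake lemma the kernel of $P'/(1-x)^nP'\to P/(1-x)^nP$ is a
subquotient of $P/(P'+P^x),$ where $P^x$ is the submodule of invariants.
This group is finite; let $c$ be its length. Now (\ref{short}) gives
$$t(\pi_{i-1}Y_n)\geq nd_i-c.$$

\medskip

\noindent{Step 2.} Consider the Atiyah-Hirzebruch spectral sequence
$$E^2_{s,j}=H_s(\Lambda_n,\pi_jV)\Rightarrow\pi_{s+j}Y_n,
\qquad0\leq s\leq2n-1.$$
The algebra $\bbQ[G]$ is semisimple, so $V\otimes\bbQ$ is equivariantly
the sum of its shifted homotopy groups. Hence the spectral sequence
degenerates rationally, i.e. all differentials have torsion image. It
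follows that $t(E^\infty_{s,j})\leq t(E^2_{s,j}).$ The function $t$ is
subadditive in extensions, so
$$t(\pi_{i-1}Y_n)\leq\sum_{s=0}^{2n-1}t(E^2_{s,i-1-s}).$$

The terms with $s=0$ and $s=2n-1$ are groups of coinvariants and
invariants, which do not depend on $n.$ For $0<s<2n-1$ we have
$E^2_{s,i-1-s}=H_s(G,\pi_{i-1-s}V).$ This is $\hat H^0(G,\pi_iV)$ for odd
$s$ and $\hat H^1(G,\pi_{i+1}V)$ for even $s.$ So there is a constant $c'$
such that
$$t(\pi_{i-1}Y_n)\leq
n\big(\ell\,\hat H^0(G,\pi_iV)+\ell\,\hat H^1(G,\pi_{i+1}V)\big)+c'.$$
Compare with Step 1 and divide by $n.$
\end{proof}

\section{Smith theory for geometric categories}

\subsection{Formulation of the theorems}

Theorems \ref{localization} and \ref{smith} are the case $\cA=D^b(X)$ of
the next two statements.

\begin{theo}\label{localization-in-text}
Let a cyclic group $G$ of order $q=p^a>1$ with generator $g$ act on a
geometric category $\cA.$ Then $K_i^G(\cA;\bbZ_p)$ is finitely generated
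over $\bbZ_p,$ and
\begin{align*}
hh_i(\cA,g)&=\dim_{\bbQ_p(\zeta)}
K_i^G(\cA;\bbZ_p)\otimes_{\bbZ_p[x]}\bbQ_p(\zeta)\\
&\leq\ell\,\hat H^0(G,K_i(\cA;\bbZ_p))+
\ell\,\hat H^1(G,K_{i+1}(\cA;\bbZ_p)).
\end{align*}
\end{theo}

\begin{theo}\label{smith-in-text}
Let $\Phi$ be an autoequivalence of a geometric category $\cA$ such that
$\Phi^q\simeq\id,$ where $q$ is a power of $p.$ Then
$$\sum_i\dim HH_i(\cA,\Phi)\leq\dim K_\bullet(\cA;\bbF_p)^\Phi.$$
If $\cA$ is admissible in $D^b(X),$ then the right hand side is at most
$\sum_j\dim H^j(X,\bbF_p).$
\end{theo}

The third statement concerns $p$-groups which need not be cyclic.

\begin{theo}\label{rank}
Let a finite $p$-group $G$ act on a geometric category $\cA.$ Then the
$p$-adic topological $K$-group $K_i(\cA_G;\bbZ_p)$ is a finitely generated
$\bbZ_p$-module of rank $hh_i(\cA_G).$
\end{theo}

\subsection{Proof of Theorem \ref{localization-in-text}}
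Choose $\iota$ adapted to $\cA,$ $\cA_G$ and $x.$ By Corollary \ref{T=K}
the $KU_p$-module $V=T(\cA)$ is $G$-equivariantly equivalent to
$\cK(\cA).$ So $\pi_iV_G\simeq K_i^G(\cA;\bbZ_p)$ as
$\bbZ_p[x]$-modules. Finite generation and the equality follow from
Proposition \ref{key}. The inequality follows from Lemma \ref{tate}.

\subsection{Proof of Theorem \ref{smith-in-text}}
We may assume that $q>1.$ By Lemma \ref{coherent} the group $G=\bbZ/q^2$
acts on $\cA$ with a generator acting by $\Phi.$ Apply the equality in
Theorem \ref{localization-in-text}, and then Lemma \ref{mod-p} with
$V=\cK(\cA).$ This gives the first assertion.

The space $K_\bullet(\cA;\bbF_p)$ is a direct summand of
$K_\bullet(X;\bbF_p).$ By K2 and the Atiyah-Hirzebruch spectral sequence
the dimension of the latter is at most $\sum_j\dim H^j(X,\bbF_p).$

\subsection{Proof of Theorem \ref{rank}}
Choose $\iota$ adapted to $\cA_G.$ Property K3, Corollary \ref{T=K} and
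Proposition \ref{descent} give equivalences
$$\cK(\cA_G)\simeq\cK(\cA)_G\simeq T(\cA)_G\simeq T(\cA_G).$$
The theorem now follows from T1 and T2.

\subsection{The Lefschetz formula without cancellation}
Let $\Phi$ be an endofunctor of a geometric category $\cA.$ By Corollary
\ref{T=K} and T2 its supertraces on $HH_\bullet(\cA)$ and on
$K_\bullet(\cA;\bbZ_p)[1/p]$ agree. So the Lefschetz theorem of \cite{Lu}
can be written as
\begin{equation}\label{LFP-K}
hh_0(\cA,\Phi)-hh_1(\cA,\Phi)=
\sum_{i=0,1}(-1)^i\Tr\big(\Phi\,|\,K_i(\cA;\bbZ_p)[1/p]\big).
\end{equation}

\begin{cor}\label{no-cancellation}
Let $\Phi$ be an autoequivalence of $p$-power order of a geometric
category $\cA.$ Assume that $K_1(\cA;\bbZ_p)=0$ and that $K_0(\cA;\bbZ_p)$
has a $\bbZ_p$-basis which is permuted by $\Phi.$ Then $HH_j(\cA,\Phi)=0$
for all odd $j,$ and $\dim HH_\bullet(\cA,\Phi)$ is the number of basis
vectors fixed by $\Phi.$
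\end{cor}

\begin{proof}
Extend $\Phi$ to an action of a nontrivial cyclic $p$-group $G$ by Lemma
\ref{coherent}. The first cohomology of a permutation $\bbZ_p[G]$-module
vanishes. So $hh_1(\cA,\Phi)=0$ by Theorem \ref{localization-in-text}.
Then (\ref{LFP-K}) computes $hh_0(\cA,\Phi).$
\end{proof}

\part{Smith theory for smooth and proper DG algebras}

\section{DG algebras with good reduction}

Proposition \ref{key} and Lemma \ref{mod-p} apply to every saturated
category. They bound twisted Hochschild homology by the dimension of
$\pi_\bullet(T(\cA)/p).$ In this section we bound that dimension when
$\cA$ has good reduction. No assumption on the reduction of a group
action will be needed.

We recall some facts from \cite[Section 6]{BMS} and \cite{He}. All spectra
$THH,$ $TC^-,$ $TP,$ $TC$ below are $p$-completed. Let $\cO^\flat$ be the
tilt of $\cO.$ It is a valuation ring of rank one and of characteristic
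$p,$ and its fraction field $\bbC_p^\flat$ is algebraically closed. Put
$A_{\inf}=W(\cO^\flat),$ let $\xi$ generate the kernel of
$A_{\inf}\to\cO,$ and let $\mu=[\epsilon]-1$ be Fontaine's element. Then
$$\pi_*TC^-(\cO)=A_{\inf}[u,v]/(uv-\xi),\qquad
\pi_*TP(\cO)=A_{\inf}[\sigma^{\pm1}],$$
where $u$ and $\sigma$ have degree $2$ and $v$ has degree $-2.$ The map
${\rm can}:TC^-\to TP$ inverts $v$ and sends $u$ to $\xi\sigma.$ The
cofiber of $u$ on $THH(\cO)$ is $\cO,$ compatibly with the circle action.
The spectrum $TC$ is the fiber of $\varphi-{\rm can}:TC^-\to TP,$ where
$\varphi$ is semilinear for the Frobenius of $A_{\inf}.$

The Bott element $\beta\in\pi_2TC(\cO)$ maps to $\varphi^{-1}(\mu)u$ in
$TC^-(\cO)$ and to $\mu\sigma$ in $TP(\cO),$ up to units. For a
$TC(\cO)$-module $Z$ we have $(LZ)/p=(Z/p)[\beta^{-1}].$

\begin{lemma}\label{good}
Let $B$ be a smooth and proper DG algebra over $\cO$ such that
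$HH_\bullet(B/\cO)$ is a free $\cO$-module of total rank $r.$ Then
$$\dim\pi_\bullet\big(T(\Perf B_{\bbC_p})/p\big)\leq r.$$
\end{lemma}

\begin{proof}
We have $THH(B)/u=HH(B/\cO),$ and hence $TP(B)/\xi=HP(B/\cO).$ The
Hodge-to-de Rham spectral sequence of $B$ degenerates over $\bbC_p$ by
Kaledin's theorem \cite{Ka}. Its initial term is torsion free, so it
degenerates over $\cO.$ Thus $TP(B)/\xi$ is free of total rank $r$ over
$TP(\cO)/\xi.$

Since $THH(B)$ is bounded below, $TP(B)$ is the limit of the Tate
constructions of the spectra $THH(B)/u^n.$ That is, $TP(B)$ is
$\xi$-complete. Lifting a basis we see that $TP(B)$ is free of total rank
$r$ over $TP(\cO).$

By T3 the spectrum $T(\Perf B_{\bbC_p})/p$ is the fiber of
$$\varphi-{\rm can}:(TC^-(B)/p)[\beta^{-1}]\to(TP(B)/p)[\beta^{-1}].$$
The images of $\xi,$ $\mu$ and $\varphi^{-1}(\mu)$ in $\cO^\flat$ are
nonzero elements of the maximal ideal. So on the source $u$ and $\xi$ are
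invertible, hence so is $v,$ and ${\rm can}$ is an equivalence. For the
same reason $\pi_\bullet$ of the target is a vector space $W$ of dimension
$r$ over $\bbC_p^\flat.$

The operator $\psi=\varphi\cdot{\rm can}^{-1}$ on $W$ is Frobenius
semilinear. As a map of affine $r$-space, $\psi-1$ is an \'etale
homomorphism given by polynomials of degree at most $p.$ So it is
surjective and its kernel has at most $p^r$ elements. This kernel is
$\pi_\bullet$ of the fiber.
\end{proof}

\begin{lemma}\label{embedding}
Let $R\subset\bbC$ be a subring which is smooth over $\bbZ,$ and let $p$ be
a prime which is not invertible in $R.$ Let $k\subset\bbC$ be a finitely
generated field containing $R.$ Then there is an isomorphism
$\iota:\bbC\simeq\bbC_p$ such that $\iota(R)\subset\cO$ and $\iota(k)$ lies
in a finite extension of $\bbQ_p.$
\end{lemma}

\begin{proof}
Choose a maximal ideal of $R$ containing $p,$ with finite residue field
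$\bbF,$ and \'etale coordinates $t_1,\dots,t_e\in R$ at this point. By
Hensel's lemma the map $R\to\bbF$ lifts to $R\to W(\bbF),$ and the images
of the $t_j$ can be chosen freely in their residue classes. Choose them
algebraically independent over $\bbQ.$ The ring $R$ is a domain which is
algebraic over $\bbZ[t_1,\dots,t_e],$ so $R\to W(\bbF)$ is injective.

The field $W(\bbF)[1/p]$ has infinite transcendence degree over $\bbQ.$
Hence this map extends to an embedding of $k$ in a finite extension of
$\bbQ_p.$ Extend it to $\iota$ as in Section \ref{section-T}.
\end{proof}

\section{Main theorems for DG algebras}

\subsection{Formulation of the theorems}

Let $A$ be a smooth and proper DG algebra over $\bbC.$ For a perfect
bimodule $M$ we denote by $\Phi_M$ the endofunctor of $\Perf A$ given by
the derived tensor product with $M.$ Thus
$HH_\bullet(M)=HH_\bullet(\Perf A,\Phi_M).$

\begin{theo}\label{dg-in-text}
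There is a finite set of primes $\Sigma,$ depending only on $A,$ with the
following property. If $M$ is a perfect bimodule and
$\Phi_M^q\simeq\id$ for a power $q$ of a prime $p\notin\Sigma,$ then
$$\sum_i\dim HH_i(M)\leq\sum_j\dim HH_j(A).$$
\end{theo}

\begin{theo}\label{cy-in-text}
Assume that $\cA=\Perf A$ is geometric and that its Serre functor
satisfies $S^q\simeq[m],$ where $m\in\bbZ$ and $q$ is a power of a prime
$p.$ Then
$$\sum_i\dim HH^i(A)\leq\dim K_\bullet(\cA;\bbF_p).$$
In particular $K_\bullet(\cA;\bbF_p)\neq0$ if $\cA\neq0.$
\end{theo}

\subsection{Proof of Theorem \ref{dg-in-text}}
Put $r=\sum_j\dim HH_j(A).$ By \cite{To2} the DG algebra $A$ has a smooth
and proper model $A_R$ over a finitely generated subring $R\subset\bbC.$
After inverting a nonzero element we may assume that $R$ is smooth over
$\bbZ$ and that $HH_\bullet(A_R/R)$ is free of total rank $r.$ Let $\Sigma$
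be the finite set of primes which are invertible in $R.$

Let $p,$ $q$ and $M$ be as in the theorem; we may assume that $q>1.$ By
Lemma \ref{coherent} the group $G=\bbZ/q^2$ acts on $\cA=\Perf A$ with a
generator acting by $\Phi_M.$ Choose a finitely generated field
$k\supset R$ over which $\cA_G$ and $x$ are defined, and choose $\iota$ by
Lemma \ref{embedding}. It is adapted to $\cA,$ $\cA_G$ and $x.$ So by
Proposition \ref{key} and Lemma \ref{mod-p}
$$\sum_i\dim HH_i(M)\leq\dim\pi_\bullet(T(\cA)/p).$$
The right hand side is at most $r,$ by Lemma \ref{good} applied to the
base change of $A_R$ along $\iota:R\to\cO.$

\subsection{Proof of Theorem \ref{cy-in-text}}
If $q$ does not divide $m,$ then no shift of $S$ has finite order. As in
\cite{CY} we therefore pass to a tensor power. Consider the geometric
category $\cB=\cA^{\otimes q}$ and its autoequivalence
$$\Psi=(S^{-1}\otimes\dots\otimes S^{-1})[m].$$
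Then $\Psi^q\simeq[-qm][qm]=\id.$

The bimodule of $S^{-1}$ is the dual of the diagonal bimodule over
$A^{\op}\otimes A.$ Hence $HH_{-i}(\cA,S^{-1})=HH^i(A).$ By the K\"unneth
formula
$$\sum_i\dim HH_i(\cB,\Psi)=\Big(\sum_i\dim HH^i(A)\Big)^q.$$

Apply Proposition \ref{geometric} to the functors
$H=\Hom(\one,-\otimes U(\cA)^{\otimes j}).$ This shows that $\cK(\cB)$ is
the $q$-th tensor power of the perfect $KU_p$-module $\cK(\cA).$ A perfect
$KU_p$-module is a finite sum of shifts of $KU_p$ and of modules
$KU_p/p^e.$ It follows that $\dim\pi_\bullet(-/p)$ is multiplicative on
perfect modules. So
$$\dim K_\bullet(\cB;\bbF_p)=\big(\dim K_\bullet(\cA;\bbF_p)\big)^q.$$
Now apply Theorem \ref{smith-in-text} to $\Psi$ and take $q$-th roots. The
last assertion holds because $HH^0(A)\neq0$ for $\cA\neq0.$

\subsection{Two applications}

\begin{cor}
Let $A$ be a finite dimensional complex algebra of finite global
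dimension with $n$ simple modules. Assume that $S^q\simeq[m]$ for a prime
power $q.$ Then $\sum_i\dim HH^i(A)\leq n.$
\end{cor}

\begin{proof}
By \cite{Or} the category $\Perf A$ is geometric, and it is admissible in
a category with a full exceptional collection. So its motive is a retract
of a finite sum of copies of $\one.$ It follows that
$K_1(\Perf A;\bbZ_p)=0$ and
$K_0(\Perf A;\bbZ_p)=K_0(A)\otimes\bbZ_p=\bbZ_p^n.$ Now apply Theorem
\ref{cy-in-text}.
\end{proof}

\begin{remark}
The bound in Theorem \ref{cy-in-text} is attained by categories which are
not Calabi-Yau. Let $X$ be a smooth quartic double solid with covering
involution $\tau,$ and let $\cA=\langle\cO_X,\cO_X(1)\rangle^\perp.$ Then
$S=\tau^*[2]$ \cite{Ku}. The involution acts trivially on
$K_0(\cA;\bbZ_2)=\bbZ_2^2$ and by $-1$ on $K_1(\cA;\bbZ_2)=\bbZ_2^{20}.$
Theorem \ref{localization-in-text} gives $hh_1(\cA,\tau^*)=0,$ and then
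(\ref{LFP-K}) gives $hh_0(\cA,\tau^*)=22.$ So the Hochschild cohomology of
$\cA$ lies in even degrees and has total dimension
$22=\dim K_\bullet(\cA;\bbF_2).$
\end{remark}

\begin{thebibliography}{CMNN}

\bibitem[AH]{AH} B.~Antieau, J.~Heller, Some remarks on topological
$K$-theory of dg categories, Proc. Amer. Math. Soc. 146 (2018).

\bibitem[BP]{BP} A.~Bayer, A.~Perry, Kuznetsov's Fano threefold conjecture
via K3 categories and enhanced group actions, J. Reine Angew. Math. 800
(2023).

\bibitem[BO]{BO} T.~Beckmann, G.~Oberdieck, Equivariant categories of
symplectic surfaces and fixed loci of Bridgeland moduli spaces, Algebr.
Geom. 9 (2022).

\bibitem[BCSY]{BCSY} S.~Ben-Moshe, S.~Carmeli, T.~Schlank, L.~Yanovski,
Descent and cyclotomic redshift for chromatically localized algebraic
$K$-theory, J. Amer. Math. Soc. 38 (2025).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, Topological Hochschild
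homology and integral $p$-adic Hodge theory, Publ. Math. IH\'ES 129 (2019).

\bibitem[Bl]{Bl} A.~Blanc, Topological $K$-theory of complex
noncommutative spaces, Compos. Math. 152 (2016).

\bibitem[BGT]{BGT} A.~Blumberg, D.~Gepner, G.~Tabuada, A universal
characterization of higher algebraic $K$-theory, Geom. Topol. 17 (2013).

\bibitem[CY]{CY} Calabi-Yau dimension and Hochschild traces, preprint,
arXiv:2612.28036.

\bibitem[CT]{CT} D.-C.~Cisinski, G.~Tabuada, Lefschetz and
Hirzebruch-Riemann-Roch formulas via noncommutative motives,
J. Noncommut. Geom. 8 (2014).

\bibitem[CMNN]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann, J.~Noel, Descent
and vanishing in chromatic algebraic $K$-theory via group actions on ring
spectra, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).

\bibitem[Ef]{Ef} A.~Efimov, Rigidity of the category of localizing
motives, preprint, 2025.

\bibitem[Fl]{Fl} E.~Floyd, On periodic maps and the Euler characteristics
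of associated spaces, Trans. Amer. Math. Soc. 72 (1952).

\bibitem[GJ]{GJ} E.~Getzler, J.~Jones, The cyclic homology of crossed
product algebras, J. Reine Angew. Math. 445 (1993).

\bibitem[He]{He} L.~Hesselholt, On the topological cyclic homology of the
algebraic closure of a local field, Contemp. Math. 399 (2006).

\bibitem[HSS]{HSS} M.~Hoyois, S.~Scherotzke, N.~Sibilla, Higher traces,
noncommutative motives, and the categorified Chern character, Adv. Math.
309 (2017).

\bibitem[Ka]{Ka} D.~Kaledin, Spectral sequences for cyclic homology,
arXiv:1601.00637.

\bibitem[KL]{KL} N.~Kuhn, C.~Lloyd, Chromatic fixed point theory and the
Balmer spectrum for extraspecial 2-groups, Amer. J. Math. 146 (2024).

\bibitem[Ku]{Ku} A.~Kuznetsov, Calabi-Yau and fractional Calabi-Yau
categories, J. Reine Angew. Math. 753 (2019).

\bibitem[LT]{LT} R.~Lipshitz, D.~Treumann, Noncommutative Hodge-to-de Rham
spectral sequence and the Heegaard Floer homology of double covers,
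J. Eur. Math. Soc. 18 (2016).

\bibitem[Lu]{Lu} V.~Lunts, Lefschetz fixed point theorems for
Fourier-Mukai functors and DG algebras, J. Algebra 356 (2012).

\bibitem[Ma]{Ma} K.~Matsumoto, $p$-adic periods of categories, preprint,
arXiv:2612.21650.

\bibitem[No]{No} V.~Nordstr\"om, Finite group actions on dg categories and
Hochschild homology, arXiv:2406.13866.

\bibitem[Or]{Or} D.~Orlov, Smooth and proper noncommutative schemes and
gluing of DG categories, Adv. Math. 302 (2016).

\bibitem[PS]{PS} S.~Papadima, A.~Suciu, The spectral sequence of an
equivariant chain complex and homology with local coefficients, Trans.
Amer. Math. Soc. 362 (2010).

\bibitem[Pe]{Pe} A.~Perry, The semiregularity theorem for equivariant
noncommutative varieties, preprint, arXiv:2604.00511.

\bibitem[Po]{Po} A.~Polishchuk, Lefschetz type formulas for dg-categories,
Selecta Math. 20 (2014).

\bibitem[Su]{Su} A.~Suslin, On the $K$-theory of local fields, J. Pure
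Appl. Algebra 34 (1984).

\bibitem[Th]{Th} R.~Thomason, Algebraic $K$-theory and \'etale cohomology,
Ann. Sci. \'Ec. Norm. Sup\'er. 18 (1985).

\bibitem[To1]{To1} B.~To\"en, The homotopy theory of dg-categories and
derived Morita theory, Invent. Math. 167 (2007).

\bibitem[To2]{To2} B.~To\"en, Anneaux de d\'efinition des dg-alg\`ebres
propres et lisses, Bull. Lond. Math. Soc. 40 (2008).

\end{thebibliography}

\end{document}
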